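\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.2cm,right=3.2cm,top=4cm,bottom=4cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dif}{\mathrm d}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inte}{int}
\allowdisplaybreaks

\begin{document}

\title[Non-uniqueness for the Keller--Segel equation]{Non-Uniqueness of Probability Solutions to the Keller--Segel Equation without External Drift}
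\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the nonlinear Fokker--Planck equation of Brownian particles with Newtonian attraction,
\[
\partial_t\rho=\Delta\rho-\chi\dv\big(\rho\,\nabla G*\rho\big),\qquad \chi>0,
\]
on $\T^d$ or $\R^d$, $d\geq3$. We show that the interaction alone, however weak, destroys the uniqueness of nonnegative weak solutions of finite energy. No drift or force is added.

First, every smooth positive curve of probability densities on the torus is a limit of solutions with the same endpoints. Hence every smooth positive datum, including the uniform density, has uncountably many global solutions. On $\R^d$, every Schwartz datum has infinitely many solutions. Second, stationary states are dense among all probability densities on the torus, and compactly supported ones exist on $\R^d$. The solutions are continuous in time in the scaling-critical Morrey space, and can be taken arbitrarily close to the classical solution in its norm. Their integrability is sharp: in this class, uniqueness is restored by $L^p$ integrability for any $p>1$.
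\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Diffusing particles with Newtonian attraction model both chemotaxis and overdamped self-gravitating matter. Let $d\geq3$ and $\cO=\T^d$ or $\R^d$. Put $m=1$ on the torus and $m=0$ on the whole space. Let $G$ be the Green function, $-\Delta G=\delta_0-m$, with zero mean on $\T^d$ and vanishing at infinity on $\R^d$. For a coupling constant $\chi>0$, the particle system reads
\[
\dif X^{i}_t=\frac{\chi}{N}\sum_{j\neq i}\nabla G(X^i_t-X^j_t)\,\dif t+\sqrt2\,\dif W^i_t,\qquad 1\leq i\leq N.
\]
Its formal limit as $N\to\infty$ is the distribution-dependent SDE (DDSDE)
\begin{equation}\label{eq:sde}
\dif X_t=\chi(\nabla G*\rho(t))(X_t)\,\dif t+\sqrt2\,\dif W_t,\qquad \operatorname{Law}(X_t)=\rho(t)\,\dif x.
\end{equation}
The associated nonlinear Fokker--Planck equation is the parabolic--elliptic Keller--Segel equation \cite{KS70,JL92},
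\begin{equation}\label{eq:ks}
\partial_t\rho=\Delta\rho-\chi\dv(\rho\nabla c),\qquad c=G*\rho .
\end{equation}

A smooth datum has a unique classical solution for a short time. We ask whether it has other probability solutions. L\"u \cite{Lu26} recently gave a positive answer for a large class of nonlinear Fokker--Planck equations, including \eqref{eq:ks} on the torus, \emph{after adding a rough external drift}. He obtained several solutions starting from the uniform density, and also several stationary states. There, as in the linear theory \cite{LRZ25,LR25}, the branching is caused by the drift, which is constructed together with the solutions. This leaves open whether a physical mean-field equation can lose uniqueness by itself.

We prove that \eqref{eq:ks} does so in every dimension $d\geq3$ and for every $\chi>0$, in the class of probability solutions with finite interaction energy. To define this class, let $S(E):=\frac12|E|^2\Id-E\otimes E$ for $E\in\R^d$. If $c$ is smooth and $\rho=m-\Delta c$, then
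\begin{equation}\label{eq:maxwell}
\rho\nabla c=m\nabla c+\dv S(\nabla c).
\end{equation}
The right-hand side makes sense as soon as $\nabla c\in L^2$.

\begin{definition}\label{def:sol}
A curve $\rho\in C([0,T];L^1(\cO))$ of probability densities is a \emph{finite-energy probability solution} of \eqref{eq:ks} if $\nabla c=\nabla G*\rho\in C([0,T];L^2(\cO))$ and, for all $\varphi\in C_c^\infty(\cO)$ and $t\in[0,T]$,
\begin{equation}\label{eq:weak}
\int(\rho(t)-\rho(0))\varphi\,\dif x=\int_0^t\!\!\int\Big(\rho\Delta\varphi+\chi m\nabla c\cdot\nabla\varphi-\chi S(\nabla c):\nabla^2\varphi\Big)\dif x\,\dif s .
\end{equation}
A time-independent solution is called \emph{stationary}. It has \emph{zero flux} if $\nabla\rho=\chi(m\nabla c+\dv S(\nabla c))$ in the sense of distributions.
\end{definition}

This is the counterpart of finite-energy weak solutions of the Navier--Stokes equations. By Lemma~\ref{lem:sym}, it agrees with the symmetrized formulation that is standard in two dimensions \cite{SS02,DS09,FT22}, and all integrals in that formulation converge absolutely. No defect measure is allowed.

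The scaling $\rho\mapsto\lambda^2\rho(\lambda^2t,\lambda x)$ of the equation on $\R^d$ preserves the Morrey norm
\[
\|f\|_{\cM}:=\sup_{x,\,r}\ r^{2-d}\int_{B_r(x)}|f|\,\dif y .
\]
On the torus we regard $f$ as a periodic function and take $r\leq1$. Let $\cM_0$ be the closure of $C_c^\infty(\cO)$ in this norm, and set
\[
\cX:=L^1\cap\cM_0,\qquad \|f\|_{\cX}:=\|f\|_{L^1}+\|f\|_{\cM}.
\]
Throughout, $d\geq3$, the numbers $\chi,T>0$ are arbitrary, and $C_tY:=C([0,T];Y)$.

\subsection{Main results on the torus}

\subsubsection{Non-uniqueness of weak solutions}
The first theorem says that solutions can follow any prescribed smooth evolution with any prescribed accuracy.

\begin{theorem}\label{thm:torus}
Let $\overline\rho\in C^\infty([0,T]\times\T^d)$ be strictly positive, with $\int\overline\rho(t)\,\dif x=1$ for all $t$, and let $\epsilon_0>0$. Then \eqref{eq:ks} has a finite-energy probability solution $\rho\in C_t\cX$ such that
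\[
\rho(0)=\overline\rho(0),\qquad \rho(T)=\overline\rho(T),\qquad \|\rho-\overline\rho\|_{C_t\cX}\leq\epsilon_0,\qquad \rho\geq\overline\rho-\epsilon_0 .
\]
In particular, every smooth strictly positive probability density, for instance the constant $1$, is the initial datum of uncountably many finite-energy probability solutions on $[0,\infty)$.
\end{theorem}

The curve $\overline\rho$ need not satisfy any equation. The theorem is proved in Sections~\ref{sec:iter} and~\ref{sec:convex}.

\subsubsection{Non-uniqueness of stationary solutions}
The same flexibility holds for equilibria.

\begin{theorem}\label{thm:sta}
Let $\overline\rho$ be a smooth strictly positive probability density on $\T^d$, and let $\epsilon_0>0$. Then \eqref{eq:ks} has a stationary finite-energy probability solution $\rho\in\cX$ with zero flux such that $\|\rho-\overline\rho\|_{\cX}\leq\epsilon_0$. In particular, stationary states are $L^1$-dense in the set of all probability densities.
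\end{theorem}

This includes the range $\chi<4\pi^2$, where the uniform state is linearly stable.

\subsection{Main results in the whole space}
We call a solution \emph{classical} if it is smooth and belongs to $C_t(L^1\cap L^\infty)$ together with all its derivatives. Every probability density in the Schwartz class has a classical solution on some interval $[0,T]$.

\begin{theorem}\label{thm:R}
Let $\overline\rho$ be a classical probability solution of \eqref{eq:ks} on $[0,T]\times\R^d$, and let $\epsilon_0>0$. Then there are infinitely many finite-energy probability solutions $\rho\in C_t\cX$ with
\[
\rho(0)=\overline\rho(0),\qquad \|\rho-\overline\rho\|_{C_t\cX}\leq\epsilon_0 .
\]
\end{theorem}

A smooth state with zero flux is a multiple of $e^{\chi c}$. Since $c\geq0$ on $\R^d$, it cannot be a probability density. Finite-energy states of this kind do exist, even with compact support.

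\begin{theorem}\label{thm:Rsta}
Let $\overline\rho\in C_c^\infty(\R^d)$ be a radially nonincreasing probability density with $\chi(G*\overline\rho)(0)<1$, and let $\epsilon_0>0$. Then \eqref{eq:ks} has a stationary finite-energy probability solution $\rho\in\cX$ with zero flux such that $\supp\rho\subset\supp\overline\rho$ and $\|\rho-\overline\rho\|_{\cX}\leq\epsilon_0$.
\end{theorem}

Such $\overline\rho$ exist for every $\chi$, because dilation by a factor $L$ multiplies $(G*\overline\rho)(0)$ by $L^{2-d}$. Both theorems are proved in Section~\ref{sec:R}.

\subsection{Sharpness}
The integrability exponent $1$ in Theorems~\ref{thm:torus} and~\ref{thm:R} cannot be raised.

\begin{theorem}\label{thm:uniq}
Let $\cO=\T^d$ or $\R^d$ and $p>1$. Two finite-energy probability solutions in $C_t\cX\cap L^p((0,T)\times\cO)$ with the same initial datum coincide.
\end{theorem}

Thus, for $p\geq1$, uniqueness of finite-energy probability solutions in $C_t\cX\cap L^p_{t,x}$ holds if and only if $p>1$. The proof is in Section~\ref{sec:uniq}.

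\subsection{Related literature and main new ideas}
In the plane, free-energy solutions of \eqref{eq:ks} are unique \cite{EM16}, while measure-valued continuations past blow-up depend on the regularization \cite{DS09,LSV12}. In higher dimensions, Luongo and Pappalettera \cite{LP26} obtained non-uniqueness from a spectral instability in self-similar variables. That mechanism starts from a singular datum. Positive results in critical spaces include \cite{Bil95,Lem13,Fer22}, and \cite{RZZ25} for divergence-free kernels. We know of no earlier example in which the unforced equation \eqref{eq:ks} has two solutions issuing from a smooth datum while the classical solution still exists.

Our method is convex integration, as developed for fluids in \cite{DLS09,BV19}. We borrow the decomposition of the stress into elementary directions from this literature. We also borrow the use of straight tubes \cite{DaS17} and their concentration \cite{MS18,BV19}. Keeping a density positive through nearly nonnegative perturbations goes back to \cite{BCDL21}. Stationary Navier--Stokes solutions were constructed in this way in \cite{Luo19,Zha26}. The proof of Theorem~\ref{thm:uniq} adapts the uniqueness arguments of \cite{Mon99,Lem07}.

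In \cite{BCDL21,Lu26} the velocity is a free unknown. Here it is determined by the density, and the density is nonnegative. Three ideas deal with these constraints.

\emph{Filaments.} Spread mass with density $\sigma$ along a plane of codimension two, in a tube of radius $r$. Its stress $S(\nabla c)$ is essentially a tension along the plane, of size $\sigma^2\log(1/r)$. This logarithm is familiar from Ginzburg--Landau vortices \cite{BBO01}. The diffusion, on the other hand, acts as a pressure of size $\sigma$, and $\sigma$ also measures the Morrey norm of the tube. A sufficiently thin filament therefore carries a prescribed tension at an arbitrarily small cost in mass, pressure and critical norm.

\emph{A cone of stresses.} Filaments can only pull, so they cancel only stresses in a certain convex cone. The main error they create is their own pressure. This is a positive multiple of the identity and lies in the interior of the cone. Each generation of filaments is thus held together by the next one.

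\emph{A halo.} The remaining errors are unbounded and have no sign, and smallness in $L^1$ does not keep them in the cone. We surround each filament by a small extra density, which behaves like the distance to the power $-3/2$. Its pressure dominates the unbounded parts of these errors pointwise. We also perturb $c$ rather than $\rho$, which makes the construction local and lets us treat $\T^d$ and $\R^d$ together.

\section{Consequences of the main results}

\subsection{Small data in the critical space}
Data that are small in $\cM$ have global solutions on $\R^d$ \cite{Bil95,Lem13}. These are obtained by a fixed point argument, which gives uniqueness under a bound on an auxiliary norm such as $\sup_t t\|\rho(t)\|_{L^\infty}$. Theorem~\ref{thm:R} shows that the auxiliary condition cannot be dropped. Uniqueness fails for Schwartz data even among nonnegative solutions that are continuous and arbitrarily small in $\cM_0$.

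\subsection{Loss of irreversibility}
Although \eqref{eq:ks} is a gradient flow, Theorem~\ref{thm:torus} connects any two smooth positive densities on $\T^d$, in either order and in any time. A solution may leave the uniform state and return to it, and may do so periodically. It may also follow a classical solution until just before blow-up and then reach the uniform state.

\subsection{The associated DDSDE}
Let $\rho$ be a solution from Theorem~\ref{thm:torus} or~\ref{thm:R}. Suppose that the classical solution with the same datum exists on $[0,T']$, and that $\rho$ differs from it on this interval. By Theorem~\ref{thm:uniq}, $\rho\notin L^p((0,T')\times\cO)$ for every $p>1$.

It follows that $\rho$ is \emph{not} the marginal flow of a weak solution of \eqref{eq:sde} with $\mathbf E\int_0^{T'}|\nabla c(t,X_t)|\,\dif t<\infty$. Indeed, in that case $\rho\nabla c\in L^1_{t,x}$, and It\^o's formula gives
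\[
\rho(t)=e^{t\Delta}\rho(0)-\chi\int_0^t\dv e^{(t-s)\Delta}(\rho\nabla c)(s)\,\dif s.
\]
Young's inequality would then give $\rho\in L^p_{t,x}$ for $p<\frac{d+2}{d+1}$. So the superposition principle fails for finite-energy solutions. Unlike \cite{Lu26}, our non-uniqueness concerns the Fokker--Planck equation and does not pass to the DDSDE.

\subsection{Further discussion}
We do not claim that our solutions have finite entropy or satisfy the free-energy inequality. We leave open whether finite entropy restores uniqueness, and whether $C_t\cX$ can be removed from Theorem~\ref{thm:uniq} for smooth data. The construction has no analogue for $d=2$, where a plane of codimension two is a point and carries no tension.

\section{Notations and Preliminaries}

We write $Q=[0,T]\times\cO$. Smoothness on $Q$ is meant up to the boundary, and open sets are relatively open. For a matrix $A$, $|A|$ is the operator norm and $(\dv A)_i=\sum_j\partial_jA_{ij}$. We write $f\lesssim g$ if $f\leq Cg$. The inequality $\|f\|_{\cM}\lesssim\|f\|_{L^{d/2}}$ shows that $L^1\cap L^\infty$ embeds continuously in $\cX$. For $f\in L^1\cap L^\infty$ we also have $\|\nabla G*f\|_{L^2\cap L^\infty}\lesssim\|f\|_{L^1\cap L^\infty}$.

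\subsection{The weak formulation}
The next lemma is not needed for the construction. It shows that Definition~\ref{def:sol} gives the product $\rho\nabla c$ its usual meaning. On the torus, $|x-y|$ denotes the distance.

\begin{lemma}\label{lem:sym}
Let $\rho$ be a probability density with $\nabla c=\nabla G*\rho\in L^2$. Let $\phi_l$ be standard radial mollifiers and $\varphi\in C_c^\infty(\cO)$. Then
\begin{align*}
\int\big(m\nabla c\cdot\nabla\varphi-S(\nabla c):\nabla^2\varphi\big)
&=\frac12\iint\nabla G(x-y)\cdot(\nabla\varphi(x)-\nabla\varphi(y))\rho(x)\rho(y)\,\dif x\,\dif y\\
&=\lim_{l\to0}\int\rho\,(\nabla c*\phi_l)\cdot\nabla\varphi ,
\end{align*}
and the double integral converges absolutely.
\end{lemma}

\begin{proof}
Let $\rho_l=\rho*\phi_l$. Then $\iint G(x-y)\rho_l(x)\rho_l(y)=\|\nabla c*\phi_l\|_{L^2}^2\leq\|\nabla c\|_{L^2}^2$. Since $|x|^{2-d}\lesssim G(x)+C$, Fatou's lemma gives $\iint|x-y|^{2-d}\rho(x)\rho(y)<\infty$.

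The kernel of the double integral is continuous off the diagonal and bounded by $C|x-y|^{2-d}$. Its mollifications in both variables obey the same bound. The first identity holds for $\rho_l$ by \eqref{eq:maxwell} and the oddness of $\nabla G$, so it holds for $\rho$ by dominated convergence. The second follows in the same way, since $\nabla G*\phi_l$ is odd and bounded by $C|x|^{1-d}$.
\end{proof}

\subsection{Some technical tools}
Let $\cK$ be the set of finite sums $\sum_j\alpha_jP_j$, where $\alpha_j\geq0$ and each $P_j$ is an orthogonal projection of $\R^d$ of rank $d-2$. This is a convex cone of nonnegative symmetric matrices. Its interior, taken among symmetric matrices, satisfies $\inte\cK+\cK\subset\inte\cK$ and does not contain $0$.

\begin{lemma}\label{lem:cone}
There is $\gamma_d>0$ such that $s\Id+A\in\cK$ whenever $A$ is symmetric and $|A|\leq\gamma_ds$. In particular, $\Id\in\inte\cK$.
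\end{lemma}

\begin{proof}
We may assume that $s=1$ and that $A$ is diagonal. The projections $P_{ij}=\Id-e_i\otimes e_i-e_j\otimes e_j$, $i<j$, sum to $\binom{d-1}2\Id$. Since $d\geq3$, their differences span the trace-free diagonal matrices. Hence every diagonal matrix close to $\Id$ is a positive combination of them.
\end{proof}

Write $x=(y,z)\in\R^2\times\R^{d-2}$. For a function $g$ on $\T^2$ and $\lambda\geq1$, put $g_\lambda(x):=g(\lambda y)$.

\begin{lemma}\label{lem:avg}
Let $g\in L^1(\T^2)$, and let $f\in C^1(\R^d)$ be supported in a unit ball. For every ball $B_r$ of radius $r\leq1$,
\[
\int_{B_r}|g_\lambda|\leq C_d\,r^{d-2}\|g\|_{L^1},\qquad
\Big|\int fg_\lambda-\int f\int_{\T^2}g\Big|\leq C_d\,\lambda^{-1}\|f\|_{C^1}\|g\|_{L^1}.
\]
\end{lemma}

\begin{proof}
Divide the $y$-plane into squares of side $\lambda^{-1}$. A disc of radius $r\leq1$ meets at most $C\lambda^2$ of them, and $|g_\lambda|$ has integral $\lambda^{-2}\|g\|_{L^1}$ over each. This proves the first bound. For the second, replace $f(\cdot,z)$ on each square by its mean there.
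\end{proof}

Finally, for a smooth symmetric matrix field $A$ we use the classical stress-function operator
\begin{equation}\label{eq:Z}
\cZ(A):=\Delta A-\nabla\dv A-(\nabla\dv A)^T+(\dv\dv A)\Id .
\end{equation}
The field $\cZ(A)$ is symmetric. With $v=\dv A$ we have $\dv\cZ(A)=\Delta v-\nabla\dv v-\Delta v+\nabla\dv v=0$. If $\dv A=0$, then $\cZ(A)=\Delta A$.

\section{Evolutions and stationary states from subsolutions}\label{sec:iter}

\subsection{Preparations}
For a smooth function $c$ on $Q$, with $\rho=m-\Delta c$, define
\begin{equation}\label{eq:F}
\cF(c):=\partial_t\nabla c+\nabla\rho-\chi\rho\nabla c
=\dv\big[(\partial_tc+\rho-\chi mc)\Id-\chi S(\nabla c)\big].
\end{equation}
The second expression follows from \eqref{eq:maxwell}. Note that $\cF(c)$ depends only on $\nabla c$, and that
\[
\dv\cF(c)=-\partial_t\rho+\Delta\rho-\chi\dv(\rho\nabla c).
\]

\begin{definition}\label{def:sub}
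A \emph{subsolution} is a pair $(\rho,R)$ with the following properties.
\begin{enumerate}
\item The functions $\rho$, $c=G*\rho$ and the symmetric matrix field $R$ are smooth on $Q$. Each $\rho(t)$ is a probability density, $\rho\in C_t(L^1\cap L^\infty)$, and $R\in C_tL^1$.
\item We have $\dv(\cF(c)-\dv R)=0$, that is,
\begin{equation}\label{eq:sub}
\partial_t\rho-\Delta\rho+\chi\dv(\rho\nabla c)=-\dv\dv R .
\end{equation}
\item On the open set $\Omega:=\{R\neq0\}\subset Q$, we have $\rho>0$ and $R\in\inte\cK$.
\end{enumerate}
It is \emph{stationary} if it is independent of time and $\cF(c)=\dv R$.
\end{definition}

We use perturbations $\theta=-\Delta\psi$ with $\psi\in C_c^\infty(Q)$. They have zero integral and satisfy $\nabla G*\theta=\nabla\psi$.

\subsection{The iteration procedure}
The following proposition is proved in Section~\ref{sec:convex}.

\begin{proposition}\label{prop:iter}
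Let $(\rho,R)$ be a subsolution, $\Omega=\{R\neq0\}$ and $\delta>0$. There is $\psi\in C_c^\infty(\Omega)$ and a subsolution $(\tilde\rho,\tilde R)$, with $\tilde\rho=\rho-\Delta\psi$ and $\{\tilde R\neq0\}=\Omega$, such that
\begin{gather}
\|\tilde R\|_{C_tL^1}\leq\delta,\qquad \|\tilde\rho-\rho\|_{C_t\cX}\leq\delta,\qquad \tilde\rho\geq\rho-\delta,\label{bd:iter1}\\
\|\nabla\psi\|_{C_tL^2}^2\leq\frac{12}\chi\|R\|_{C_tL^1}+\delta.\label{bd:iter2}
\end{gather}
If $(\rho,R)$ is stationary, then $(\tilde\rho,\tilde R)$ can be chosen stationary.
\end{proposition}

All four non-uniqueness theorems follow from the next statement.

\begin{theorem}\label{thm:h}
Let $(\rho_0,R_0)$ be a subsolution and $\epsilon_0>0$. Then \eqref{eq:ks} has a finite-energy probability solution $\rho\in C_t\cX$ such that
\[
\|\rho-\rho_0\|_{C_t\cX}\leq\epsilon_0,\qquad \rho\geq\rho_0-\epsilon_0,\qquad \rho(t)=\rho_0(t)\ \text{ a.e. on }\{R_0(t)=0\}\ \text{ for every }t.
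\]
If the subsolution is stationary, then $\rho$ can be chosen stationary with zero flux.
\end{theorem}

\begin{proof}
Put $\delta_q=4^{-q}\epsilon_0$ for $q\geq1$. Obtain $(\rho_q,R_q)$ from $(\rho_{q-1},R_{q-1})$ by Proposition~\ref{prop:iter} with $\delta=\delta_q$, and let $c_q=G*\rho_q$.

By \eqref{bd:iter1}, $R_q\to0$ in $C_tL^1$, and $\rho_q$ converges in $C_t\cX$ to a curve $\rho$ of probability densities with the three stated properties. By \eqref{bd:iter2}, for $q\geq1$,
\[
\|\nabla c_{q+1}-\nabla c_q\|_{C_tL^2}\leq\Big(\frac{12}\chi\delta_q+\delta_{q+1}\Big)^{1/2}\lesssim2^{-q}.
\]
So $\nabla c_q$ converges in $C_tL^2$. The limit is $\nabla c=\nabla G*\rho$, because $\nabla G\in L^1+L^\infty$. It follows that $S(\nabla c_q)\to S(\nabla c)$ in $C_tL^1$.

Test \eqref{eq:sub} with $\varphi$, use \eqref{eq:maxwell}, and let $q\to\infty$. This gives \eqref{eq:weak}. In the stationary case we pass to the limit in $\nabla\rho_q-\chi(m\nabla c_q+\dv S(\nabla c_q))=\dv R_q$.
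\end{proof}

\subsection{Proof of Theorem \ref{thm:torus}}
For a smooth curve $\sigma$ of unit mass, let
\[
f[\sigma]:=\Delta\sigma-\chi\dv(\sigma\nabla G*\sigma)-\partial_t\sigma .
\]
This function has zero mean in space. Fix $\omega\in C_c^\infty(-1,1)$ with $\omega(0)=1$. For $0<\tau<T/2$, put
\[
\rho_0(t):=\overline\rho(t)+t\,\omega\Big(\frac t\tau\Big)f[\overline\rho](0)+(t-T)\,\omega\Big(\frac{T-t}\tau\Big)f[\overline\rho](T).
\]
Then $\rho_0$ has unit mass and the same endpoints as $\overline\rho$, and $f[\rho_0]$ vanishes at $t=0$ and $t=T$. For small $\tau$, the function $\rho_0$ is strictly positive and within $\epsilon_0/2$ of $\overline\rho$, both uniformly and in $C_t\cX$.

The smooth function $u=\Delta^{-1}f[\rho_0]$ vanishes at $t=0,T$. Hence $|u|\leq Ct(T-t)$ for some $C$. Set
\[
R_0:=\big(u+(C+1)t(T-t)\big)\Id .
\]
Then $\dv\dv R_0=f[\rho_0]$, so $(\rho_0,R_0)$ is a subsolution with $\Omega=(0,T)\times\T^d$. Theorem~\ref{thm:h}, with $\epsilon_0/2$, gives the solution.

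For the last assertion, let $\sigma$ be any smooth strictly positive probability density. Taking linear interpolations as $\overline\rho$, we join the datum to $\sigma$ on $[0,1]$ and $\sigma$ to the constant $1$ on $[1,2]$. We then continue by the constant $1$. The concatenation is a solution, and different $\sigma$ give different solutions. \qed

\subsection{Proof of Theorem \ref{thm:sta}}
Let $\overline c=G*\overline\rho$ and
\[
R_0:=(C+\overline\rho-\chi\overline c)\Id-\chi S(\nabla\overline c).
\]
By \eqref{eq:F}, $\cF(\overline c)=\dv R_0$. By Lemma~\ref{lem:cone}, $R_0\in\inte\cK$ everywhere when the constant $C$ is large. So $(\overline\rho,R_0)$ is a stationary subsolution, and Theorem~\ref{thm:h} applies. \qed

\section{Proof of Proposition \ref{prop:iter}}\label{sec:convex}

We decompose most of the stress into elementary pieces and cancel them one at a time. Filaments in different directions then never have to be kept apart.

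\subsection{Decomposition of the stress}
Call $b\in C_c^\infty(Q)$ an \emph{amplitude} if $b\geq0$ and $\supp b\subset[0,T]\times B$ for some open ball $B$ of radius $1/4$.

\begin{lemma}\label{lem:dec}
Let $(\rho,R)$ be a subsolution and $\delta>0$. There are amplitudes $b_1,\dots,b_J\in C_c^\infty(\Omega)$ and orthogonal projections $P_1,\dots,P_J$ of rank $d-2$ such that
\[
R^\circ:=R-\sum_{j}b_j^6P_j
\]
lies in $\inte\cK$ on $\Omega$ and satisfies $\|R^\circ\|_{C_tL^1}\leq\delta$. Moreover, $\sum_jb_j^6\leq3|R|$. If $R$ is independent of time, so are the $b_j$.
\end{lemma}

\begin{proof}
The sets $K_n=\{|R|\geq1/n,\ |x|\leq n\}$ are compact subsets of $\Omega$. On the torus we omit the condition on $x$. We have
\[
|R|1_{Q\setminus K_n}\leq\min(|R|,1/n)+|R|1_{\{|x|>n\}}.
\]
The spatial integral of the right-hand side is continuous in $t$ and decreases to zero. By Dini's theorem we can fix $K=K_n$ with $\sup_t\int|R|1_{Q\setminus K}\,\dif x\leq\delta/2$. Fix also $\eta\in(0,1)$ with $2\eta\|R\|_{C_tL^1}\leq\delta/2$.

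For $\zeta\in K$ we have $\eta R(\zeta)\in\inte\cK$. So $\zeta$ has a neighborhood $O_\zeta\subset\Omega$, contained in the product of $[0,T]$ and a ball of radius $1/4$, on which
\[
R-(1-\eta)R(\zeta)\in\inte\cK,\qquad |R-(1-\eta)R(\zeta)|\leq2\eta|R| .
\]
Cover $K$ by finitely many $O_{\zeta_k}$. Choose nonnegative $\omega_k\in C_c^\infty(O_{\zeta_k})$ with $\sum_k\omega_k^6\leq1$ on $Q$ and with equality on $K$. To do so, take a partition of unity near $K$, divide it by the sixth root of the sum of its sixth powers, and multiply by a cutoff.

Write $(1-\eta)R(\zeta_k)=\sum_i\alpha_{ki}P_{ki}$ with $\alpha_{ki}\geq0$. Let the pairs $(b_j,P_j)$ enumerate the pairs $(\alpha_{ki}^{1/6}\omega_k,P_{ki})$. Then
\[
R^\circ=\Big(1-\sum_k\omega_k^6\Big)R+\sum_k\omega_k^6\big(R-(1-\eta)R(\zeta_k)\big).
\]
On $\Omega$ this is a convex combination of elements of $\inte\cK$. Also $|R^\circ|\leq|R|1_{Q\setminus K}+2\eta|R|$, which gives the $L^1$ bound. Taking traces, we get $(d-2)\sum_jb_j^6\leq\tr R\leq d|R|$, and $d/(d-2)\leq3$. If $R$ is independent of time, we make all these choices on $\cO$.
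\end{proof}

\subsection{Cancellation of one elementary stress}

\begin{lemma}\label{lem:step}
Let $c$ be smooth on $Q$. Let $b$ be an amplitude, $P$ an orthogonal projection of rank $d-2$, and $\eta>0$. There are a smooth function $\psi$ and a smooth symmetric matrix field $F$, both supported in $\supp b$, such that, with $\theta=-\Delta\psi$,
\begin{gather}
\cF(c+\psi)-\cF(c)=\dv(F-b^6P),\label{eq:step}\\
\theta\geq-\eta,\qquad F+\eta\Id\in\cK,\label{bd:sign}\\
\|\theta\|_{C_t\cX}+\|F\|_{C_tL^1}+\|\nabla\psi\|_{C_tL^1}\leq\eta,\label{bd:small}\\
\|\nabla\psi(t)\|_{L^2}^2\leq\frac4\chi\int b(t)^6\,\dif x+\eta\qquad\text{for all }t.\label{bd:energy}
\end{gather}
If $c$ and $b$ are independent of time, so are $\psi$ and $F$.
\end{lemma}

The rest of this subsection proves the lemma. Everything takes place in $[0,T]\times B$, so we may work in $\R^d$. After a rotation, $x=(y,z)$ and $P(y,z)=(0,z)$.

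\subsubsection{Choice of parameters}
Let $\mu\in(0,1)$ be small, and set
\begin{equation}\label{eq:par}
\lambda:=\mu^{-2},\qquad \Lambda:=\frac{\lambda^2}{\chi\mu^2}.
\end{equation}
Take the functions $\ell,H,\Psi,\Pi,U$ on $\T^2$ given by Lemma~\ref{lem:block} for this $\Lambda$. Implicit constants below may depend on $d,\chi,c,b$, but not on $\mu$. All pointwise estimates are meant on $\supp b$. Put
\[
a:=b^3,\qquad h:=1+aH_\lambda,\qquad s:=b\,\ell_\lambda^{-1/2}.
\]
Since $s^3=a\ell_\lambda^{-3/2}\leq4aH_\lambda$ by \eqref{A:H}, we have
\begin{equation}\label{bd:s}
s+s^2+s^3\lesssim h .
\end{equation}
This inequality is the role of the halo. We also use the elementary bounds
\begin{equation}\label{bd:a}
|\partial_ta|+|\nabla a|\lesssim b^2,\qquad|\nabla^2a|\lesssim b,\qquad |\nabla(a^2)|+|\nabla^2(a^2)|\lesssim b^4 .
\end{equation}

\subsubsection{Construction of the perturbation}
Define
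\[
\psi:=\mu\lambda^{-2}a\Psi_\lambda .
\]
Its gradient is the sum of a principal part and a corrector,
\[
\nabla\psi=E^{(p)}+E^{(c)},\qquad E^{(p)}:=\mu\lambda^{-1}a(\nabla\Psi)_\lambda,\qquad E^{(c)}:=\mu\lambda^{-2}\Psi_\lambda\nabla a .
\]
By \eqref{A:Psi} and \eqref{bd:a},
\begin{equation}\label{bd:E}
|E^{(p)}|\lesssim\lambda^{-1}s^2,\qquad |E^{(c)}|+|\psi|+|\partial_t\psi|\lesssim\lambda^{-2}s .
\end{equation}
The density perturbation is
\[
\theta=\mu a(-\Delta\Psi)_\lambda-2\mu\lambda^{-1}\nabla a\cdot(\nabla\Psi)_\lambda-\mu\lambda^{-2}\Psi_\lambda\Delta a .
\]
The last two terms are bounded by $C\lambda^{-1}s^2$ and $C\lambda^{-2}s$. By \eqref{A:H} and \eqref{bd:s}, we obtain
\begin{equation}\label{bd:theta}
|\theta-\mu aH_\lambda|\lesssim\mu+\lambda^{-1}h .
\end{equation}

\subsubsection{Construction of the stress term}
Using the operator \eqref{eq:Z}, set
\begin{align*}
Z&:=\cZ\big(\Lambda^{-1}\lambda^{-2}a^2U_\lambda\big),\\
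F&:=(\theta+\partial_t\psi-\chi m\psi)\Id-\chi\big(S(\nabla c+\nabla\psi)-S(\nabla c)\big)+a^2P+Z .
\end{align*}
The field $F$ is smooth, symmetric and supported in $\supp b$. Since $\dv Z=0$, identity \eqref{eq:step} follows from \eqref{eq:F}. We split $F=\theta\Id+F_{lin}+F_{osc}$, where
\begin{align*}
F_{lin}&:=(\partial_t\psi-\chi m\psi)\Id-\chi\big(S(\nabla c+\nabla\psi)-S(\nabla c)-S(E^{(p)})\big),\\
F_{osc}&:=a^2P+Z-\chi S(E^{(p)}).
\end{align*}

\textbf{Linear error.} The map $S$ is quadratic, and $\nabla c$ is bounded on $\supp b$. So \eqref{bd:E} and \eqref{bd:s} give
\begin{align*}
|F_{lin}|&\lesssim|\psi|+|\partial_t\psi|+|E^{(p)}|+|E^{(c)}|+|E^{(p)}||E^{(c)}|+|E^{(c)}|^2\\
&\lesssim\lambda^{-1}(s+s^2+s^3)\lesssim\lambda^{-1}h .
\end{align*}

\textbf{Oscillation error.} By \eqref{eq:par} and \eqref{A:id},
\[
\chi S(E^{(p)})=\Lambda^{-1}a^2S(\nabla\Psi)_\lambda=a^2P+\Lambda^{-1}a^2(\Delta U)_\lambda+\Lambda^{-1}a^2\Pi_\lambda\Id .
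\]
Since $\dv U=0$, we have $\cZ(U_\lambda)=\lambda^2(\Delta U)_\lambda$. The Leibniz rule, \eqref{A:U} and \eqref{bd:a} yield
\begin{align*}
|Z-\Lambda^{-1}a^2(\Delta U)_\lambda|
&\lesssim\Lambda^{-1}\big(\lambda^{-1}|\nabla(a^2)||(\nabla U)_\lambda|+\lambda^{-2}|\nabla^2(a^2)||U_\lambda|\big)\\
&\lesssim\lambda^{-1}b^4\ell_\lambda^{-1}\lesssim\lambda^{-1}s^2 .
\end{align*}
Also $\Lambda^{-1}a^2|\Pi_\lambda|\lesssim\lambda^{-2}aH_\lambda$ by \eqref{A:U}. Hence $|F_{osc}|\lesssim\lambda^{-1}h$.

Combining both errors with \eqref{bd:theta}, and recalling that $\lambda^{-1}=\mu^2$, we arrive at
\begin{equation}\label{bd:key}
|\theta-\mu aH_\lambda|+|F-\mu aH_\lambda\Id|\leq C\mu\,(1+\mu aH_\lambda).
\end{equation}

\subsubsection{Proof of \eqref{bd:sign}}
Take $\mu$ so small that $C\mu\leq\min(1,\gamma_d)\min(1,\eta)$. The right-hand side of \eqref{bd:key} is then at most $\min(1,\gamma_d)(\eta+\mu aH_\lambda)$. This gives $\theta\geq-\eta$. It also gives
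\[
F+\eta\Id=(\eta+\mu aH_\lambda)\Id+A,\qquad |A|\leq\gamma_d(\eta+\mu aH_\lambda).
\]
By Lemma~\ref{lem:cone}, $F+\eta\Id\in\cK$. Outside $\supp b$ both claims are trivial.

\subsubsection{Proof of \eqref{bd:small}}
By \eqref{bd:key}, \eqref{bd:E} and \eqref{bd:s}, we have $|\theta|+|F|+|\nabla\psi|\lesssim\mu h$. Lemma~\ref{lem:avg} and \eqref{A:H} give $\int_{B_r}h\,\dif x\lesssim r^{d-2}$ for every ball of radius $r\leq1$, uniformly in time. As the three functions are supported in $B$, their $L^1$ norms are $O(\mu)$. The Morrey norm of $\theta$ is $O(\mu)$ as well, where for $r>1$ we use the $L^1$ bound. Thus \eqref{bd:small} holds for small $\mu$.

\subsubsection{Proof of \eqref{bd:energy}}
Lemma~\ref{lem:avg}, the identity $\int_{\T^2}|\nabla\Psi|^2=2\Lambda$ and \eqref{eq:par} give
\[
\|E^{(p)}(t)\|_{L^2}^2\leq2\Lambda\mu^2\lambda^{-2}\Big(\int a(t)^2\,\dif x+C\lambda^{-1}\Big)=\frac2\chi\Big(\int b(t)^6\,\dif x+C\lambda^{-1}\Big).
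\]
Moreover, $\|E^{(c)}(t)\|_{L^2}^2\lesssim\lambda^{-4}\int_Bh\,\dif x\lesssim\lambda^{-4}$. Since $|\nabla\psi|^2\leq2|E^{(p)}|^2+2|E^{(c)}|^2$, estimate \eqref{bd:energy} holds for small $\mu$. The claim about time independence is clear from the formulas. This proves Lemma~\ref{lem:step}. \qed

\subsection{Conclusion of the proof}
We may assume that $\Omega\neq\emptyset$. Apply Lemma~\ref{lem:dec} with $\delta/2$, and let $K'=\bigcup_j\supp b_j$. This is a compact subset of $\Omega$. So there is $\delta'\in(0,\delta/2]$ with
\[
\rho>\delta'\quad\text{and}\quad R^\circ-\delta'\Id\in\inte\cK\qquad\text{on }K'.
\]
For $j=1,\dots,J$ in turn, apply Lemma~\ref{lem:step} to $c+\sum_{i<j}\psi_i$, $b_j$ and $P_j$, with the tolerance $\eta_j$ defined by
\begin{equation}\label{eq:etaj}
\eta_j\Big(1+2\sum_{i<j}\|\nabla\psi_i\|_{L^\infty(Q)}\Big)=\frac{\delta'}J .
\end{equation}
Denote the output by $\psi_j,F_j$, and set
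\[
\psi:=\sum_j\psi_j,\qquad \tilde\rho:=\rho-\Delta\psi,\qquad \tilde R:=R^\circ+\sum_jF_j .
\]
Summing \eqref{eq:step} over $j$ gives
\[
\cF(c+\psi)-\dv\tilde R=\cF(c)-\dv R .
\]
Hence \eqref{eq:sub} is preserved, and so is stationarity.

Outside $K'$ nothing has changed. On $K'$, \eqref{bd:sign} and $\sum_j\eta_j\leq\delta'$ give $\tilde\rho\geq\rho-\delta'>0$ and
\[
\tilde R=(R^\circ-\delta'\Id)+\Big(\delta'-\sum_j\eta_j\Big)\Id+\sum_j(F_j+\eta_j\Id)\in\inte\cK .
\]
So $(\tilde\rho,\tilde R)$ is a subsolution with $\{\tilde R\neq0\}=\Omega$. The remaining bounds in \eqref{bd:iter1} follow from \eqref{bd:small} and $\|R^\circ\|_{C_tL^1}\leq\delta/2$. Finally, by \eqref{bd:small}, \eqref{bd:energy} and \eqref{eq:etaj},
\begin{align*}
\|\nabla\psi(t)\|_{L^2}^2&\leq\sum_j\Big(\|\nabla\psi_j(t)\|_{L^2}^2+2\|\nabla\psi_j(t)\|_{L^1}\sum_{i<j}\|\nabla\psi_i\|_{L^\infty}\Big)\\
&\leq\frac4\chi\int\sum_jb_j(t)^6\,\dif x+\delta'\leq\frac{12}\chi\|R(t)\|_{L^1}+\delta .
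\end{align*}
This is \eqref{bd:iter2}. \qed

\section{Application to the whole space case}\label{sec:R}

\subsection{Proof of Theorem \ref{thm:R}}
We obtain subsolutions by lowering the diffusion coefficient. For $0<\kappa\leq1/(2T)$, consider
\begin{equation}\label{eq:kappa}
\partial_t\rho^\kappa=(1-\kappa t)\Delta\rho^\kappa-\chi\dv(\rho^\kappa\nabla G*\rho^\kappa),\qquad\rho^\kappa(0)=\overline\rho(0).
\end{equation}
Let $Y=L^1\cap L^\infty$. Since $\|\nabla G*f\|_{L^\infty}\lesssim\|f\|_Y$, the usual contraction argument gives a local solution in $C_tY$. It continues as long as its $Y$-norm stays bounded. It is classical, because each differentiated equation is linear in its highest derivative. It is nonnegative by the maximum principle, and it has unit mass.

The difference $w=\rho^\kappa-\overline\rho$ vanishes at $t=0$ and solves
\[
\partial_tw-(1-\kappa t)\Delta w=-\kappa t\Delta\overline\rho-\chi\dv\big(w\nabla G*\overline\rho+(\overline\rho+w)\nabla G*w\big).
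\]
Duhamel's formula gives, with $C$ independent of $\kappa$,
\[
\|w(t)\|_Y\leq C\kappa+C\int_0^t(t-s)^{-1/2}\big(\|w(s)\|_Y+\|w(s)\|_Y^2\big)\dif s .
\]
By the singular Gronwall inequality and continuity, for small $\kappa$ the solution exists on $[0,T]$ and $\|w\|_{C_tY}\lesssim\kappa$.

Set $R^\kappa:=\kappa t\rho^\kappa\,\Id$. By \eqref{eq:kappa}, $(\rho^\kappa,R^\kappa)$ is a subsolution with $R^\kappa(0)=0$. Moreover,
\[
e_\kappa:=\|\rho^\kappa-\overline\rho\|_{C_t\cX}>0 .
\]
Otherwise \eqref{eq:ks} and \eqref{eq:kappa} would make the probability density $\overline\rho(t)$ harmonic on $\R^d$ for $t>0$, which is impossible.

Theorem~\ref{thm:h} with tolerance $e_\kappa/2$ gives a solution with datum $\overline\rho(0)$ whose distance from $\overline\rho$ in $C_t\cX$ lies in $[e_\kappa/2,3e_\kappa/2]$. Since $0<e_\kappa\lesssim\kappa$, letting $\kappa\to0$ gives infinitely many distinct solutions within $\epsilon_0$ of $\overline\rho$. \qed

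\subsection{Proof of Theorem \ref{thm:Rsta}}
The potential $\overline c=G*\overline\rho$ is smooth and radially decreasing, and it tends to zero at infinity. Identifying radial functions with their profiles, put
\[
g(x):=-\chi\int_{|x|}^\infty\overline\rho(r)\,\overline c\,'(r)\,\dif r .
\]
The integrand extends to a smooth odd function of $r$. So $g$ is smooth, and $\nabla g=\chi\overline\rho\nabla\overline c$. As $\overline\rho$ is nonincreasing,
\[
0\leq g(x)\leq\chi\overline\rho(x)\overline c(x)\leq\chi\overline c(0)\,\overline\rho(x).
\]
Since $\chi\overline c(0)<1$, the field $R_0:=(\overline\rho-g)\Id$ is a positive multiple of $\Id$ on $\{\overline\rho>0\}$ and vanishes elsewhere. It satisfies $\dv R_0=\cF(\overline c)$. So $(\overline\rho,R_0)$ is a stationary subsolution, and Theorem~\ref{thm:h} gives the result. \qed

\section{Uniqueness above the endpoint}\label{sec:uniq}

\subsection{A bilinear estimate}
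We use the Fefferman--Phong inequality in the form proved by Chiarenza and Frasca \cite{CF90}. Let $1<p<d$ and $1<s\leq d/p$. Suppose that $V\geq0$ satisfies $(|B_r|^{-1}\int_{B_r}V^s)^{1/s}\leq Nr^{-p}$ for every ball $B_r\subset\R^d$. Then
\begin{equation}\label{eq:FP}
\int|u|^pV\,\dif x\leq C(d,p,s)\,N\int|\nabla u|^p\,\dif x\qquad\text{for all }u\in C_c^\infty(\R^d).
\end{equation}

\begin{lemma}\label{lem:bil}
For $1<p<2$,
\[
\big\||\nabla G*w|\,|\nabla G*f|\big\|_{L^p(\cO)}\lesssim\|w\|_{L^p(\cO)}\|f\|_{\cM}.
\]
\end{lemma}

\begin{proof}
Let $I$ denote convolution with $|x|^{1-d}$ on $\R^d$. It suffices to bound $\|Iw\,If\|_{L^p(\R^d)}$ for $w,f\geq0$ with $\|f\|_{\cM}=1$. The torus case follows by applying this to the periodic extensions of $|w|$ and $|f|$, restricted to $[-1,2]^d$.

Let $M$ be the Hardy--Littlewood maximal operator. Splitting the integral at distance $r$, as in \cite{Hed72}, gives $If\lesssim rMf+r^{-1}$ for every $r>0$. Hence $If\lesssim(Mf)^{1/2}$.

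Fix $q\in(p,2)$ and concentric balls $B_r\subset B_{2r}$. On $B_r$ we have $M(f1_{B_{2r}^c})\lesssim r^{-2}$. Since $q/2<1$, the weak $(1,1)$ inequality gives
\[
\int_{B_r}\big(M(f1_{B_{2r}})\big)^{q/2}\lesssim r^{d(1-q/2)}\Big(\int_{B_{2r}}f\Big)^{q/2}\lesssim r^{d-q}.
\]
Thus $\int_{B_r}(If)^q\lesssim r^{d-q}$, and \eqref{eq:FP} applies to $V=(If)^p$ with $s=q/p$. The function $u=Iw$ lies in $L^{dp/(d-p)}$ and satisfies $\|\nabla u\|_{L^p}\lesssim\|w\|_{L^p}$. So \eqref{eq:FP} extends to it by approximation, which proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:uniq}}
By interpolation with $L^1$ we may assume that $p<2$. Let $\rho^1,\rho^2$ be the two solutions, and put
\[
w=\rho^1-\rho^2,\qquad E^i=\nabla G*\rho^i,\qquad E=E^1-E^2,\qquad\Sigma=S(E^1)-S(E^2).
\]
Then $|\Sigma|\lesssim|E|(|E^1|+|E^2|)$, so $\Sigma\in L^p(Q)$ by Lemma~\ref{lem:bil}. By \eqref{eq:weak},
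\[
\partial_tw-\Delta w-\chi mw=-\chi\dv\dv\Sigma,\qquad w(0)=0 .
\]
Since $w,\Sigma\in C_tL^1$, the Fourier transform in space shows that $w$ is given by Duhamel's formula. Let $Q_\tau=(0,\tau)\times\cO$ with $\tau\leq T$. Maximal regularity for the heat equation gives the first of the bounds
\begin{equation}\label{eq:maxreg}
\|w\|_{L^p(Q_\tau)}\leq C\|\Sigma\|_{L^p(Q_\tau)},\qquad\|E\|_{L^p(Q_\tau)}\leq C\tau^{1/2}\|\Sigma\|_{L^p(Q_\tau)},
\end{equation}
with $C$ independent of $\tau$. The second holds because $E=\nabla(-\Delta)^{-1}w$, the operator $(-\Delta)^{-1}\dv\dv$ is bounded on $L^p$, and $\|\nabla e^{t\Delta}\|_{L^p\to L^p}\lesssim t^{-1/2}$.

Let $\eta>0$. The set $\{\rho^i(t):i=1,2,\ t\in[0,T]\}$ is compact in $\cM_0$. So each of its elements is within $\eta$ in $\cM$ of one of finitely many functions $g_k\in C_c^\infty(\cO)$. The fields $\nabla G*g_k$ are bounded. Lemma~\ref{lem:bil} therefore gives
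\[
\|\Sigma(t)\|_{L^p}\leq C\eta\|w(t)\|_{L^p}+C_\eta\|E(t)\|_{L^p}.
\]
Together with \eqref{eq:maxreg}, this yields
\[
\|\Sigma\|_{L^p(Q_\tau)}\leq(C\eta+C_\eta\tau^{1/2})\|\Sigma\|_{L^p(Q_\tau)}.
\]
Choose first $\eta$ and then $\tau$ so that the factor is less than one. Then $\Sigma=0$, and hence $w=0$, on $[0,\tau]$. The constants do not depend on the starting time, so finitely many repetitions cover $[0,T]$. \qed

\appendix
\section{Gravitating filaments}

We regard functions on $\T^2$ as functions of $x=(y,z)\in\R^2\times\R^{d-2}$ that do not depend on $z$. Thus gradients are vectors in $\R^d$, and $S(\nabla\Psi)$ is a $d\times d$ matrix. Let $P(y,z)=(0,z)$.

\begin{lemma}\label{lem:block}
For every sufficiently large $\Lambda$ there are continuous functions $\ell:\T^2\to(0,1]$ and $H:\T^2\to(0,\infty)$, smooth functions $\Psi,\Pi$ on $\T^2$, and a smooth symmetric $d\times d$ matrix field $U$ on $\T^2$ such that
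\begin{gather}
S(\nabla\Psi)=\Lambda P+\Delta U+\Pi\,\Id,\qquad\dv U=0,\qquad\int_{\T^2}|\nabla\Psi|^2=2\Lambda,\label{A:id}\\
H\geq\tfrac14\ell^{-3/2},\qquad\int_{\T^2}H\lesssim1,\qquad|\Delta\Psi+H|\lesssim1,\label{A:H}\\
|\Psi|\lesssim\ell^{-1/2},\qquad|\nabla\Psi|\lesssim\ell^{-1},\label{A:Psi}\\
|\Pi|\lesssim H,\qquad|U|+|\nabla U|\lesssim\Lambda\ell^{-1}.\label{A:U}
\end{gather}
The implicit constants depend only on $d$.
\end{lemma}

\begin{proof}
\emph{The profile.} Identify $\T^2$ with $[-\frac12,\frac12]^2$, and let $|y|$ be the distance to the origin. Fix a smooth radial cutoff $\omega$ that equals $1$ for $|y|\leq\frac14$ and $0$ for $|y|\geq\frac13$. For $r_\perp\in(0,\frac14]$, define
\begin{gather*}
\ell:=(|y|^2+r_\perp^2)^{1/2},\qquad\Psi:=-\omega\,(\log\ell+\ell^{1/2}),\\
H:=2r_\perp^2\ell^{-4}+\tfrac14\ell^{-3/2}+\tfrac34r_\perp^2\ell^{-7/2}.
\end{gather*}
The logarithm is the potential of the filament, and $\ell^{1/2}$ is that of its halo. On $\{|y|\leq\frac14\}$, direct differentiation gives
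\[
-\Delta\Psi=H,\qquad\nabla\Psi=-y\,\ell^{-2}\big(1+\tfrac12\ell^{1/2}\big).
\]
On the complement, $H$ and the derivatives of $\Psi$ up to order two are bounded uniformly in $r_\perp$. Since $r_\perp\leq\ell\leq1$ and $\int_{\R^2}r_\perp^2\ell^{-4}=\pi$, we obtain \eqref{A:H} and \eqref{A:Psi}. We also obtain
\begin{equation}\label{A:aux}
|\Delta\Psi|\lesssim H\lesssim r_\perp^2\ell^{-4}+\ell^{-3/2}\lesssim\ell^{-2},\qquad|\nabla\Psi|\lesssim|y|\ell^{-2}.
\end{equation}

\emph{The energy.} We have $|\nabla\Psi|^2=\ell^{-2}+O(H)$, and therefore
\[
\int_{\T^2}|\nabla\Psi|^2=\int_{\T^2}\ell^{-2}+O(1).
\]
The left-hand side is continuous in $r_\perp$ and tends to infinity as $r_\perp\to0$. For large $\Lambda$ we can thus choose $r_\perp$ so that it equals $2\Lambda$. Then $\int\ell^{-2}\leq3\Lambda$. By radial symmetry, $\int\nabla\Psi\otimes\nabla\Psi=\Lambda(\Id-P)$. Hence
\begin{equation}\label{A:mean}
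\int_{\T^2}S(\nabla\Psi)=\Lambda P .
\end{equation}

\emph{The transversal force.} The field $\dv S(\nabla\Psi)=-\Delta\Psi\,\nabla\Psi$ is radial. It is the gradient of
\[
\Pi_0(y):=\int_{|y|}^{1/3}(\Delta\Psi\,\Psi')(r)\,\dif r,
\]
extended by zero for $|y|\geq\frac13$. The integrand extends to a smooth odd function of $r$ that vanishes for $|r|\geq\frac13$, so $\Pi_0$ is smooth. By \eqref{A:aux} and the substitution $r\,\dif r=\ell\,\dif\ell$,
\[
|\Pi_0(y)|\lesssim\int_{\ell(y)}^\infty\big(r_\perp^2\sigma^{-4}+\sigma^{-3/2}\big)\frac{\dif\sigma}\sigma\lesssim H(y).
\]
Put $\Pi:=\Pi_0-\int_{\T^2}\Pi_0$. Since $\int H\lesssim1$ and $H\geq\frac14$, we have $|\Pi|\lesssim H$.

\emph{The corrector.} The symmetric field $D:=S(\nabla\Psi)-\Pi_0\Id$ is divergence-free, and $|D|\lesssim\ell^{-2}$. Let $G_2$ be the mean-zero Green function of $-\Delta$ on $\T^2$, and put $U:=-G_2*D$. Then $\dv U=0$ and $\Delta U=D-\int D$. Together with \eqref{A:mean}, this gives \eqref{A:id}.

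Since $|G_2(y)|+|\nabla G_2(y)|\lesssim|y|^{-1}$,
\[
|U(y)|+|\nabla U(y)|\lesssim\int_{\T^2}\frac{\dif y'}{|y-y'|\,\ell(y')^2}.
\]
The region $|y-y'|\geq\ell(y)/2$ contributes at most $2\ell(y)^{-1}\int\ell^{-2}\lesssim\Lambda\ell(y)^{-1}$. In the remaining region, $\ell(y')\geq\ell(y)/2$ because $\ell$ is $1$-Lipschitz. Its contribution is therefore $\lesssim\ell(y)^{-1}$. This proves \eqref{A:U}.
\end{proof}

\end{document}
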